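\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{Erd\H{o}s-P\'osa from minimal hitting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cames van Batenburg, Joret, and Ulmer (2020) used ball packing to show that a graph without $k$ edge-disjoint cycles of length at least $\ell$ has a set of $O(k\ell\log(k\ell))$ edges meeting all such cycles.
We give a simpler, self-contained proof, which also lowers the bound to $4k\ell\log_2(2k)$.
The idea, borrowed from approximation algorithms for feedback vertex sets, is to find one long cycle that shares few edges with every inclusion-minimal hitting set, and then to apply induction.
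\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP65} proved that if a graph has no $k$ vertex-disjoint cycles, then all its cycles can be destroyed by deleting $O(k\log k)$ vertices. The same is true with edges in place of vertices. In general, a class $\mathcal H$ of graphs has the \emph{edge-Erd\H{o}s-P\'osa property} (or \emph{edge-EP property}) with \emph{bounding function} $f$ if, whenever a graph has no $k$ edge-disjoint subgraphs in $\mathcal H$, some set of at most $f(k)$ edges meets all of its subgraphs in $\mathcal H$. The \emph{vertex-EP property} is defined analogously.

We are concerned with the class of cycles of length at least $\ell$. Its vertex-EP property is a consequence of work of Robertson and Seymour~\cite{RS86}. The bounding function was brought down to $O(k^2\ell)$ by Birmel\'e, Bondy, and Reed~\cite{BBR07}, to $O(k\ell\log k)$ by Fiorini and Herinckx~\cite{FH14}, and to the optimal $O(k\log k+k\ell)$ by Mousset, Noever, \v{S}kori\'c, and Weissenberger~\cite{MNSW17}. A version for cycles that are pairwise far apart was recently obtained in~\cite{CDJ26}.

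The edge-EP property was first established by Bruhn, Heinlein, and Joos~\cite{BHJ19}, with an $O(k^2\log k+k\ell)$ bounding function. Cames van Batenburg, Joret, and Ulmer~\cite{CJU20} then found a much shorter proof, which gives the bounding function
\begin{equation}\label{eq:old}
8k(\ell-1)\bigl(\lceil\log_2(k\ell)\rceil+1\bigr)
\end{equation}
for all $\ell\geq 2$, also in multigraphs. In this paper we give a simpler proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $k\geq1$ and $\ell\geq2$ be integers. If a multigraph has no $k$ edge-disjoint cycles of length at least $\ell$, then it has a set of at most $4k\ell(\log_2k+1)$ edges meeting every cycle of length at least $\ell$.
\end{thm}

Since $4\ell\leq 8(\ell-1)$, this bound never exceeds~\eqref{eq:old}, and $\ell$ no longer appears inside the logarithm. (When $\ell$ is much larger than $k$, the bound of~\cite{BHJ19} remains asymptotically better.) The proof needs no ball packing, no dense minors and no reduction operations. It does not appeal to Menger's theorem or to any earlier Erd\H{o}s-P\'osa theorem.

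Section~\ref{sec:sketch} outlines the argument and says where its ingredients come from. Section~\ref{sec:classic} treats ordinary cycles, and Section~\ref{sec:long} contains the proof of Theorem~\ref{thm:main}. We end with an open problem in Section~\ref{sec:open}.

\section{A sketch of the proof}\label{sec:sketch}

From now on, graphs are finite and may have parallel edges. We exclude loops, as they lie on no cycle of length at least $2$. Logarithms are in base $2$. Given $\ell\geq2$, a cycle is \emph{long} if its length is at least $\ell$, and \emph{short} otherwise. A \emph{hitting set} of $G$ is a set of edges meeting every long cycle of $G$. It is \emph{minimal} if no proper subset is a hitting set.

The usual induction deletes a long cycle $C$ and adds all of $E(C)$ to the hitting set, which is affordable only if $C$ has few edges. If we afterwards discard redundant edges, however, we pay only for the edges of $C$ that survive. Let us therefore call a long cycle \emph{$g$-cheap} in $G$ if it shares at most $g$ edges with every minimal hitting set of $G$. Our whole task is to find one cheap cycle.

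For ordinary cycles, a cycle with few vertices of degree at least $3$ is cheap, because a minimal hitting set never contains two edges that are in series. This is the idea behind the logarithmic approximation algorithm of Bar-Yehuda, Geiger, Naor, and Roth~\cite{BGNR98} for feedback vertex sets; see also~\cite[Section~7.2]{WS11}.

For long cycles, we may assume that no cycle has length between $\ell$ and $2\ell$, since such a cycle is cheap. Lying on a common short cycle then defines an equivalence relation on the edges. Its classes, the \emph{clusters}, have diameter at most $\ell/2$, and a cycle is long exactly when it uses edges of two clusters. This lets us repeat the argument for ordinary cycles in the incidence graph of vertices and clusters, losing a factor of $\ell$.

Some of these steps have precedents. Cycles of intermediate length are excluded in both~\cite{BHJ19} and~\cite{CJU20}. The former paper also merges overlapping short cycles, and works with subgraphs that have no short cycle. The shortcut argument at the end of Lemma~\ref{lem:clusters} is the one used in~\cite{CJU20} for graphs of small diameter, and our Claim~\ref{clm:thread} takes the place of the contraction of one of two consecutive blocks there. The incidence graph is similar in spirit to the local block-cutvertex graphs of Carmesin~\cite{Car22}.

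\section{Classic edge-Erd\H{o}s-P\'osa}\label{sec:classic}

We start with two lemmas, each of which is used once for ordinary cycles and once for long cycles. The first is the induction just described.

\begin{lemma}\label{lem:cheap}
Let $g\geq0$, and let $G$ be a graph without $k$ edge-disjoint long cycles. Suppose that every subgraph $G'$ of $G$ with a long cycle has one that is $g$-cheap in $G'$. Then $G$ has a hitting set of size at most $(k-1)g$.
\end{lemma}
\begin{proof}
We use induction on $k$. If $G$ has no long cycle, in particular if $k=1$, the empty set will do. Otherwise, let $C$ be $g$-cheap in $G$. The graph $G-E(C)$ has no $k-1$ edge-disjoint long cycles, so it has a hitting set $F'$ of size at most $(k-2)g$. The set $F'\cup E(C)$ is a hitting set of $G$, and so contains a minimal one, say $F$. Then $|F|\leq|F'|+|F\cap E(C)|\leq(k-1)g$.
\end{proof}

For a graph $H$ with $c$ components, let $\beta(H):=|E(H)|-|V(H)|+c$. This is the least number of edges whose deletion leaves a forest, so it does not increase when passing to a subgraph. A \emph{branch vertex} is a vertex of degree at least $3$. The second lemma is a form of the Moore bound, whose use in this context goes back to~\cite{EP62}.

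\begin{lemma}\label{lem:moore}
Let $t\geq2$, and let $J$ be a non-empty graph with minimum degree at least $2$ and $\beta(J)\leq t$. Then some cycle of $J$ contains at most $2\log t$ branch vertices of $J$.
\end{lemma}
\begin{proof}
We may assume that no component of $J$ is a cycle. Suppressing all vertices of degree $2$ then gives a multigraph of minimum degree at least $3$, possibly with loops, with the same value of $\beta$. Say it has $n$ vertices, $m$ edges and girth $b$. We need $b\leq2\log t$, so we may assume $b\geq3$. From $3n/2\leq m\leq n-1+t$ we get $n\leq2t-2$. If $b$ is even, counting the vertices within distance $b/2-1$ of an edge gives $n\geq2\cdot2^{b/2}-2$. If $b$ is odd, counting those within distance $(b-1)/2$ of a vertex gives $n\geq3\cdot2^{(b-1)/2}-2\geq2\cdot2^{b/2}-2$. In both cases $2^{b/2}\leq t$.
\end{proof}

We can now deal with ordinary cycles. A crude bound is all we will need.

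\begin{lemma}\label{lem:classic}
If a graph $H$ has no $k$ edge-disjoint cycles, then $\beta(H)\leq4k^2$.
\end{lemma}
\begin{proof}
Take $\ell=2$, so that all cycles are long and $t:=\beta(H)$ is the least size of a hitting set. Suppose that $t>4k^2$. Then $H$ has a cycle, so $k\geq2$ and $t>16$.

Let $H'$ be a subgraph of $H$ with a cycle, and let $J$ be the union of all cycles of $H'$. By Lemma~\ref{lem:moore}, some cycle $Z$ of $J$ contains $b\leq2\log t$ branch vertices of $J$. These cut $Z$ into $\max\{b,1\}$ segments, and a cycle of $H'$ that uses one edge of a segment uses the whole segment. Hence a minimal hitting set of $H'$ has at most one edge in each segment, and $Z$ is $(2\log t)$-cheap in $H'$. Lemma~\ref{lem:cheap} now gives $t\leq2k\log t\leq2k\sqrt t$, where the last step uses $t>16$. This contradicts $t>4k^2$.
\end{proof}

\section{Edge-Erd\H{o}s-P\'osa for long cycles}\label{sec:long}

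Only one structural fact about long cycles is required.

\begin{lemma}\label{lem:clusters}
Let $G$ be a graph with no long cycle of length at most $2\ell$. Then $G$ has connected subgraphs, called \emph{clusters}, whose edge sets partition $E(G)$, such that
\begin{enumerate}
\item[\textup{(i)}] every cluster has diameter at most $\ell/2$, and
\item[\textup{(ii)}] a cycle of $G$ is short if and only if it is contained in a cluster.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that in any graph, being equal or lying on a common cycle is an equivalence relation on the edges; its classes are the edge sets of the blocks.

Write $e\sim f$ if $e=f$ or some \emph{short} cycle of $G$ contains both $e$ and $f$. This relation is transitive too. Indeed, if two short cycles share an edge, then by the fact just recalled, any two edges of their union lie on a common cycle of that union. This cycle has fewer than $2\ell$ edges, so it is short. Let the clusters be the subgraphs formed by the equivalence classes of $\sim$. By definition, every short cycle is contained in a cluster. A cluster is either a single edge, or any two of its vertices lie on a short cycle inside it, which proves (i).

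It remains to show that no cluster $B$ contains a long cycle. Otherwise, let $D$ be a shortest long cycle in $B$, so that $|D|>2\ell$. Take two vertices at distance $\ell$ along $D$, join them by a path in $B$ of length at most $\ell/2$, and cut this path at its vertices on $D$. By the triangle inequality, one of the pieces is shorter than the distance along $D$ between its ends. This piece and the longer arc of $D$ between its ends form a cycle in $B$ of length strictly between $|D|/2$ and $|D|$. That cycle is long, contradicting the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g:=4\ell\log(2k)$. By Lemma~\ref{lem:cheap}, it suffices to find a $g$-cheap cycle in every graph $G$ that has a long cycle but no $k$ edge-disjoint long cycles. A long cycle of length at most $2\ell$ is $g$-cheap, so we may assume that there is none, and take the clusters given by Lemma~\ref{lem:clusters}. By (ii),
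\begin{equation}\label{eq:forest}
\text{a subgraph of $G$ that meets each cluster in a forest has no short cycle.}
\end{equation}

Let $I$ be the simple bipartite graph with the vertices of $G$ on one side and the clusters on the other, in which each cluster is adjacent to its own vertices. Let $J$ be the union of all cycles of $I$. A \emph{thread} is a component of the graph obtained from $J$ by deleting the branch vertices of $J$.

Consider a long cycle $D$ of $G$. By (ii), it is not contained in one cluster. Cutting $D$ at each vertex where its two edges belong to different clusters therefore splits it into $p\geq2$ paths. If the $i$-th path runs from $u_{i-1}$ to $u_i$ in the cluster $A_i$, where $u_p=u_0$, then we call
\[
u_0A_1u_1A_2\dots A_pu_p
\]
the \emph{trace} of $D$. It is a closed walk in $I$, and it repeats no edge, since $u_1,\dots,u_p$ are distinct and cyclically consecutive clusters differ. So the trace is a union of cycles, and lies in $J$. In particular, $J$ is non-empty.

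The theorem follows from two claims.

\begin{claim}\label{clm:beta}
$\beta(I)\leq4k^2$.
\end{claim}

\begin{claim}\label{clm:thread}
A minimal hitting set of $G$ contains edges of at most one cluster of each thread.
\end{claim}

Let us first use the claims to find a cheap cycle. By Claim~\ref{clm:beta} and Lemma~\ref{lem:moore}, $J$ has a cycle $Z=v_0B_1v_1\dots B_qv_q$, where $v_q=v_0$, that contains $b\leq4\log(2k)$ branch vertices of $J$. For each $i$, use (i) to choose a $v_{i-1}$--$v_i$ path in $B_i$ of length at most $\ell/2$. These paths lie in distinct clusters, so together they form a closed walk with no repeated edge. Their union thus contains a cycle $C$, which is long by~\eqref{eq:forest}.

Let $F$ be a minimal hitting set of $G$. The cycle $Z$ meets at most $\max\{b,1\}$ threads, and at most $b$ of its clusters lie in no thread. By Claim~\ref{clm:thread}, at most $b+\max\{b,1\}\leq8\log(2k)$ of the clusters $B_1,\dots,B_q$ contain an edge of $F$. Each contains at most $\ell/2$ edges of $C$, so $|F\cap E(C)|\leq g$. Thus $C$ is $g$-cheap, and only the claims are left to prove.

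\begin{proof}[Proof of Claim~\ref{clm:beta}]
Choose a spanning tree of each cluster, and let $H$ be the graph on $V(G)$ formed by these trees. By~\eqref{eq:forest}, all cycles of $H$ are long. Hence $H$ has no $k$ edge-disjoint cycles, and $\beta(H)\leq4k^2$ by Lemma~\ref{lem:classic}. Both $I$ and $H$ have as many components as $G$, and summing over the clusters $B$ gives
\[
|E(I)|-|V(I)|=\sum_B\bigl(|V(B)|-1\bigr)-|V(G)|=|E(H)|-|V(H)|.
\]
Therefore $\beta(I)=\beta(H)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:thread}]
Suppose that a minimal hitting set $F$ contains edges $e\in E(A)$ and $f\in E(B)$, where $A$ and $B$ are distinct clusters of one thread. By minimality, there are long cycles $D_e$ and $D_f$ with $E(D_e)\cap F=\{e\}$ and $E(D_f)\cap F=\{f\}$. Their traces visit $A$ and $B$, respectively. All vertices of a thread have degree $2$ in $J$, so a trace that visits one of them visits each of them exactly once. Hence both traces pass through $A$ exactly once, between the two neighbours $u$ and $v$ of $A$ in $J$.

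It follows that the edges of $D_e$ outside $A$ form a $u$--$v$ path $P$, and that the edges of $D_f$ inside $A$ form a $u$--$v$ path $Q$. Neither path has an edge in $F$. As $P$ and $Q$ are edge-disjoint, $P\cup Q$ contains a cycle, and by~\eqref{eq:forest} this cycle is long. This is impossible, since $F$ is a hitting set.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\section{Open problems}\label{sec:open}

Every bounding function for long cycles in the edge setting is $\Omega(k\log k+k\ell)$, see~\cite{BHJ19}. Theorem~\ref{thm:main} thus has the right order of magnitude when either $k$ or $\ell$ is fixed, but a gap remains when both grow. Bruhn, Heinlein, and Joos expect the lower bound to be the truth.

\begin{question}[\cite{BHJ19}]
Is there an $O(k\log k+k\ell)$ bounding function for the edge-EP property of cycles of length at least $\ell$?
\end{question}

Long cycles of length at most $2\ell$ can be deleted greedily at a total cost of at most $2k\ell$ edges. It would therefore be enough to prove an $O(k\log k)$ bound, uniformly in $\ell$, for the graphs of Lemma~\ref{lem:clusters}. For these graphs, the factor $\ell$ enters our proof at a single point: we pay for the whole path by which $C$ crosses a cluster as soon as that cluster contains an edge of the hitting set.

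\end{document}
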